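\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sine}{\mathrm{Sine}_1}

\begin{document}

\title{Random matrix and nonuniversal spectral statistics of the ergodic quantum triangle map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spectrum of the quantum triangle map in the regime where the classical
motion is ergodic but not mixing. Numerical work has suggested that ergodicity alone
produces random matrix statistics. We prove that, for every irrational value of the
parameter, there is a sequence of Planck constants along which the local statistics
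converge to those of the Gaussian orthogonal ensemble. No random phases, perturbations
or parameter averages are introduced. Along other sequences the same map has a continuum
of nonuniversal limits, one of them an equally spaced spectrum. Thus, in this regime,
ergodicity always yields random matrix statistics along some approach to the classical
limit, and never along all of them.
\end{abstract}
\maketitle

\section{Introduction}

Ergodic theory orders classical systems by the strength of their statistical properties,
from ergodicity through mixing to exponential instability. It is much less clear how this
order shows up in quantum spectra. Chaotic systems are expected to have the level
statistics of random matrix theory (RMT)~\cite{CGV80,BGS84}, but how much of the chaos is
actually needed?

Wang, Benenti, Casati and Wang~\cite{WBCW} examined this question for the triangle
map~\cite{CP00}, whose Lyapunov exponent vanishes. They found numerically that its
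spectrum follows the Gaussian orthogonal ensemble (GOE) even when the classical map is
ergodic without being mixing, and concluded that ergodicity is sufficient for RMT.
Related numerical results exist for triangular billiards~\cite{LCP22}.

The ergodic, non-mixing triangle map is a skew translation of the torus, and earlier work
on such maps is of three kinds.

(i) Marklof and Rudnick~\cite{MR00} quantized them after rounding the translation to the
momentum lattice. That operator is exactly solvable, and B\"acker and Haag~\cite{BH99}
showed that its spacing distribution is singular and has no limit. The operator of
Ref.~\cite{WBCW} is not rounded, and is not solvable in this way.

(ii) Giraud, Marklof and O'Keefe~\cite{GMO04} considered the unrounded operator, with a
kinetic term differing by a factor of two. For irrational parameter they observed RMT
spacings numerically. They also found narrow spacing distributions when the rounding error
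$\varepsilon$ is at most of order $D^{-1/2}$, where $D$ is the Hilbert space dimension,
and explained them by first-order perturbation theory.

(iii) Bogomolny, Dubertrand and Schmit~\cite{BS04} replaced the kinetic phases by random
variables. Added randomness also underlies the proofs of GOE statistics for weakly
disordered Schr\"odinger operators~\cite{VV14,Anderson26}, and the recent results on
smoothed statistics of perturbed chaotic systems~\cite{Moy26}.

We know of no proof that the deterministic operator has RMT statistics along any sequence
of dimensions. Here we give one, for every irrational parameter. We also prove that a
restriction on the dimensions cannot be avoided, so that the sufficiency claim of
Ref.~\cite{WBCW} is false if read as a statement about the full limit $\hbar\to0$.

We work at the scale $\varepsilon\sim D^{-1/2}$ identified in Ref.~\cite{GMO04}, but to
all orders in $\varepsilon\sqrt D$. For suitable $D$, the evolution over a Heisenberg time
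reduces to a single kick in a space of fixed dimension. The kick potential is a sawtooth
whose Fourier coefficients are multiplied by Jacobi symbols. By prescribing these symbols
we cancel the regular part of the kick and leave a weak noise, in which the only random
variable is the position in the spectrum. This noise produces GOE statistics. The use of
Gauss sums follows Refs.~\cite{HB80,MR00,GMO04}. Passing to subsequences selected by
rational approximation has a precedent in the Poisson statistics of
$n^2\alpha$ modulo one~\cite{RSZ01}.

Section~\ref{sec:map} defines the model and states the theorem. In Sec.~\ref{sec:stat} we
derive it from two propositions. The first is proved in Sec.~\ref{sec:dyn}, by following
the dynamics up to the Heisenberg time, and the second in Sec.~\ref{sec:rmt}, by comparison
with random matrices. We conclude in Sec.~\ref{sec:concl}.

\section{The triangle map}\label{sec:map}

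On the torus $[-1,1)^2$ the classical map is
\be
p_{n+1}=p_n-V'(x_n),\qquad x_{n+1}=x_n+p_{n+1}\pmod 2,
\ee
with $V(x)=-\alpha|x|-\beta x$. Throughout, $\alpha=0$ and $\beta$ is irrational. The map
is then uniquely ergodic and not mixing~\cite{Furst61}.

As in Ref.~\cite{WBCW}, the Floquet operator is
$\exp(-i\hat p^2/2\hbar)\exp(-iV(\hat x)/\hbar)$ with $\hbar=2/(\pi D)$. We take $D$ even,
and $\hat x,\hat p$ have eigenvalues $2j/D$ with $-D/2\le j<D/2$. Put $e(t)=e^{2\pi it}$
and $y=\hat x/2$, and label momentum states by $k\in\Z/D\Z$. The Floquet operator becomes
\be\label{eq:U}
U_D=F_D\,e(\beta Dy/2),\qquad F_D|k\rangle=e\!\left(-\frac{k^2}{2D}\right)|k\rangle .
\ee
The operator $X=e(y)$ sends $|k\rangle$ to $|k+1\rangle$. We use the symbols $y$ and $X$
in every even dimension.

Local statistics are defined by looking at the spectrum from a uniformly chosen point. If a
$D\times D$ unitary $U$ has eigenvalues $e(\theta_j)$, let
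\be
\Xi(U)=\sum_{j=1}^D\sum_{n\in\Z}\delta_{D(\theta_j+n-\theta_0)},
\qquad\theta_0\ \text{uniform in }[0,1).
\ee
If $U$ is itself random, $\theta_0$ is independent of it. This point process is stationary
with intensity one, and its law does not change when $U$ is multiplied by a phase. Let
$\mathcal L_\beta$ be the set of limits in law of $\Xi(U_D)$, in the vague topology, along
sequences of even $D\to\infty$. Convergence in law is metrizable, so $\mathcal L_\beta$ is
closed. We write $\Sine$ for the bulk limit of the GOE with intensity one.

\begin{theorem}\label{thm}
Let $\alpha=0$ and let $\beta$ be any irrational number.

(a) There are even dimensions $D_n\to\infty$ such that $\Xi(U_{D_n})\to\Sine$ in law.

(b) For each $d\in[1/2,1]$ there are even dimensions tending to infinity along which
$\Xi(U_D)$ converges to the stationary process whose spacings alternate between $d$ and
$2-d$.
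\end{theorem}

All these limits have intensity one, so the number of levels in a bounded interval is
uniformly integrable along the sequences. Hence the empirical joint distribution of any
fixed number of consecutive spacings converges too. In case (a), the spacing distribution
$P(s)$ and the mean ratio $\langle r\rangle$ of the smaller to the larger of two adjacent
spacings tend to their GOE values. In case (b),
\be
P(s)\to\tfrac12\delta(s-d)+\tfrac12\delta(s-2+d),\qquad
\langle r\rangle\to\frac{d}{2-d}.
\ee

\section{Statistical properties}\label{sec:stat}

\subsection{The reduced map}

Let $s(x)$ be the sawtooth of period one that equals $x$ for $|x|<1/2$. Its Fourier
coefficients are $s_m=i(-1)^m/(2\pi m)$, $m\neq0$. Given a finite set $\mathcal P$ of odd
primes, let $\chi$ be the even, completely multiplicative function equal to $-1$ on
$\mathcal P$ and to $1$ on all other primes. Define
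\be\label{eq:schi}
s_\chi(x)=\sum_{m\ne0}\chi(m)s_m\,e(mx)=\sum_{d\ge1}\frac{\kappa(d)}{d}\,s(dx).
\ee
Here $\kappa$ is multiplicative, with $\kappa(\ell^k)=2(-1)^k$ for $\ell\in\mathcal P$ and
$\kappa(\ell^k)=0$ for other primes ($k\ge1$). The second equality follows from
$\chi(m)=\sum_{d|m}\kappa(d)$ and from $s_{dm}=s_m/d$ for odd $d$. The last series
converges uniformly, so $s_\chi$ is bounded and Riemann integrable.

\begin{proposition}\label{prop:red}
Fix an even integer $q\ge2$, a number $\lambda>0$, and $\chi$ as above. With $x_0$ uniform
in $[0,1)$, consider the $q\times q$ unitary matrix
\be\label{eq:M}
\mathcal M=F_q\,e\big(\lambda s_\chi(x_0+y)\big).
\ee
For every irrational $\beta$, the law of $\Xi(\mathcal M)$ belongs to $\mathcal L_\beta$.
\end{proposition}

\subsection{Nonuniversal spacing distributions}

Take $q=2$ and $\mathcal P=\emptyset$. In the momentum basis $F_2=\mathrm{diag}(1,-i)$ and
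$X=\sigma_x$. The two values of $s(x_0+y)$ differ by $1/2$, so that, up to a phase,
\be
\mathcal M=\mathrm{diag}(e^{i\pi/4},e^{-i\pi/4})\exp(\pm i\pi\lambda\sigma_x/2).
\ee
This matrix has determinant one and trace $\sqrt2\cos(\pi\lambda/2)$. Its rescaled spacings
are therefore $d$ and $2-d$, where $\sqrt2\cos(\pi d/2)=\cos(\pi\lambda/2)$. As $\lambda$
ranges over $(0,1]$, $d$ ranges over $(1/2,1]$. Since $\mathcal L_\beta$ is closed,
Theorem~\ref{thm}(b) follows.

\subsection{Emergence of a random potential}\label{sec:noise}

Now fix $q=2R$, with $R\equiv1\pmod4$ prime. We take three successive limits in
Eq.~\eqref{eq:M}. At each step the matrix converges in law, up to a scalar phase, so the
law of its process $\Xi$ stays in $\mathcal L_\beta$.

Fix $c>0$, units $\rho_1,\dots,\rho_n$ modulo $q$, and rationally independent positive
numbers $\varrho_1,\dots,\varrho_n$. Let $L\to\infty$. By the prime number theorem in
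progressions, there are primes $\ell_i\equiv\rho_i\pmod q$ with $\ell_i/L\to\varrho_i$.
Take $\mathcal P=\{\ell_1,\dots,\ell_n\}$ and an integer $\lambda\equiv2\pmod q$ with
$\lambda/L\to c/2$. By Eq.~\eqref{eq:schi}, on the $q$ sites,
\be
\lambda s_\chi(x_0+y)=\lambda s(x_0+y)
-\sum_{i=1}^n\frac{2\lambda}{\ell_i}\,s(\ell_ix_0+\rho_iy)+O(L^{-1}).
\ee
The first term is large. However, $\lambda$ is an integer, so its exponential is almost
surely equal to $e(\lambda x_0)X^2$. Every fixed nontrivial integer combination of the
$\ell_i$ is eventually nonzero. Hence the variables $\ell_ix_0$ modulo one converge in law
to independent uniform variables $x_i$.

Next let all $\varrho_i\to1$. The resulting matrix is
$F_qX^2e\big(-c\sum_is(x_i+\rho_iy)\big)$.

Finally, use every unit modulo $q$ equally often, put $c=\sigma/\sqrt n$, and let
$n\to\infty$. The central limit theorem in $\mathbb R^q$ gives $F_qX^2e(W)$, where
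$W=\sum_{k\bmod q}W_kX^k$ is a real, centred, stationary Gaussian potential with
\be
\E|W_k|^2=\frac{\sigma^2}{R-1}\sum_{\rho\in(\Z/q\Z)^\times}\ \sum_{m:\,\rho m\equiv k}|s_m|^2 .
\ee
The sums of $|s_m|^2$ over odd and over even $m$ are $1/16$ and $1/48$. For $R\nmid k$ the
variance is thus $\sigma^2(1-R^{-2})/(R-1)$ times $1/16$ or $1/48$, according to the parity
of $k$. For $R\mid k$ it is $O(\sigma^2R^{-2})$. Given $g>0$, we can choose $\sigma$ so that
\be\label{eq:var}
\E|W_k|^2=
\begin{cases}
g/q^2,& k\text{ even},\ R\nmid k,\\
3g/q^2,& k\text{ odd},\ R\nmid k,\\
O(g/q^3),& R\mid k.
\end{cases}
\ee

\begin{proposition}\label{prop:goe}
There is an absolute constant $\delta>0$ such that, for $g=q^\delta$, the process
$\Xi(F_qX^2e(W))$ converges in law to $\Sine$ as $R\to\infty$.
\end{proposition}

Each of these laws belongs to the closed set $\mathcal L_\beta$, and Theorem~\ref{thm}(a)
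follows. It remains to prove the two propositions.

\section{Dynamical properties}\label{sec:dyn}

In this section we prove Proposition~\ref{prop:red}. The notation $\lesssim$ hides constants
that may depend on $q$, $\lambda$, $\chi$ and on the rescaled time $T$ introduced below.

\subsection{Choice of the dimension}

\begin{lemma}\label{lem:arith}
There is a sequence of integer triples $(N,P,w)$, with $w>0$, $N\to\infty$ and
$N\equiv1\pmod4$, for which $D=qN$ and $\varepsilon=\beta D/2-2qP$ satisfy:

(i) $4Pw\equiv1\pmod N$ and $w/N\to0$;

(ii) for each fixed $m\ge1$, eventually $m\mid w$ and the Jacobi symbol
$\left(\frac mN\right)$ equals $\chi(m)$;

(iii) $|\varepsilon|\sqrt N\to\lambda$;

(iv) $\Delta_N:=\sum_{d|N,\,d>1}1/d\to0$.
\end{lemma}

\begin{proof}
Let $b_1/w_1$ and $b_2/w_2$ be consecutive convergents of $\beta$, with $w_2\to\infty$. Put
$z=\lfloor(\ln w_2)/200\rfloor$ and $Q=8\,\mathrm{lcm}(1,\dots,z)$. For large $w_2$ we have
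$Q\le8\cdot3^z\le w_2^{1/100}$. Choose a unit $N_0$ modulo $Q$ with $N_0\equiv1\pmod8$ that
is a quadratic nonresidue modulo an odd prime $\ell\le z$ exactly when $\ell\in\mathcal P$.

We look for a coprime pair
\be
(b,w)=c_1(b_1,w_1)+c_2(b_2,w_2)\equiv(-N_0^{-1},0)\pmod Q .
\ee
The two convergents form a basis of $\Z^2$. The congruence therefore fixes $(c_1,c_2)$
modulo $Q$, with $\gcd(c_1,c_2,Q)=1$. Take $1\le c_2\le Q$. By the Chinese remainder theorem,
any $c_2$ consecutive members of the class of $c_1$ include one coprime to $c_2$. So we can
take $2Q\le c_1\le4Q^2$ with $\gcd(c_1,c_2)=1$, and then $\gcd(b,w)=1$. The standard
inequalities $1/(2w_2)<|w_1\beta-b_1|<1/w_2$ and $|w_2\beta-b_2|<|w_1\beta-b_1|$ give
\be
w_2\le w\le5Q^2w_2,\qquad \frac1{10Q^2w_2^2}\le\Big|\beta-\frac bw\Big|\le\frac{5Q^2}{w_2^2}.
\ee

Choose $N$ with $bN\equiv-1\pmod{4w}$ within $4w$ of $(2\lambda/(q|\beta-b/w|))^{2/3}$, and
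set $P=(bN+1)/(4w)$. Then $w_2^{1.3}\le N\le w_2^{1.4}$, so $w/N\to0$ and $\sqrt N/w\to0$.
This proves (i). It also proves (iii), because
\be
\varepsilon=\frac q2\left[N\Big(\beta-\frac bw\Big)-\frac1w\right].
\ee
We have $Q\mid w$ and $N\equiv N_0\pmod Q$, so quadratic reciprocity gives (ii). Finally, $N$
has at most $\ln N/\ln z$ prime factors, all larger than $z$. Hence
$\ln(1+\Delta_N)\le\sum_{\ell|N}(\ell-1)^{-1}\le\ln N/(z\ln z)\to0$.
\end{proof}

Along a subsequence, $\left(\frac PN\right)\varepsilon\sqrt N$ tends to $\lambda$ or to
$-\lambda$. The function $s_\chi$ is odd and $F_q$ commutes with $y\to-y$, so the law of
$\Xi(\mathcal M)$ is even in $\lambda$. We may therefore call this limit $\lambda$.

\subsection{Evolution up to the Heisenberg time}

Put $a=2qP$. The operator $U_D$ is unitarily equivalent to
\be
U=U_0\,e(\varepsilon y),\qquad U_0=X^{a/2}F_DX^{a/2}.
\ee
We have $y=\sum_{-D/2<m\le D/2}y_mX^m$, where $y_m=(-1)^m/[D(e(-m/D)-1)]$ for $m\neq0$.
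Thus $|y_m|\le1/(4|m|)$, and $y_m\to s_m$ for fixed $m$. The term $y_0$ only multiplies $U$
by a phase, and we drop it.

Summing the kinetic phases gives
\be\label{eq:U0n}
U_0^n|k\rangle=e\!\left(-\frac{nk^2+akn^2}{2D}+\mathrm{const}\right)|k+na\rangle,
\ee
with a constant that depends on $n$ but not on $k$. Write $A(n)=U_0^{-n}AU_0^n$. Then
\be\label{eq:Xn}
X(n)^m|k\rangle=e\!\left(\frac{nm(2k+m)}{2D}+\frac{mPn^2}{N}\right)|k+m\rangle .
\ee
In particular $X(n)^m$ is a phase times $X^mZ^{mn}$, where $Z|k\rangle=e(k/D)|k\rangle$.

For an interval $I$ of integer times, let $\mathcal E_I$ be the product of the
$e(\varepsilon y(n))$, $n\in I$, with later times on the left. Thus
$U^t=U_0^t\mathcal E_{[0,t)}$. Let $\Sigma_I=\sum_{n\in I}y(n)$, and let $\Sigma_I^M$ be the
same sum with $y$ restricted to the modes $|m|\le M$. We use the normalized norms
$\|A\|_1=D^{-1}\Tr|A|$ and $\|A\|_2^2=D^{-1}\Tr A^\dagger A$.

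The next lemma removes the time ordering on intervals that are short compared with $N$. Its
dyadic argument is that of the sewing lemma~\cite{FdP06}.

\begin{lemma}\label{lem:sew}
For $|I|\le N$ and $M\ge1/2$,
\be\label{eq:sew}
\|\Sigma_I-\Sigma_I^M\|_2^2\lesssim|I|\Big(\frac1M+\Delta_N\frac{|I|}N\Big),\qquad
\|\mathcal E_I-e(\varepsilon\Sigma_I)\|_1\lesssim\Big(\frac{|I|}N\Big)^{6/5}.
\ee
\end{lemma}

\begin{proof}
Put $\tau=|I|$. After a conjugation we may assume $I=[0,\tau)$. The operators $X^mZ^l$, with
$m,l$ modulo $D$, are orthonormal for $\|\cdot\|_2$. As $n$ runs over $I$, each value of $mn$
modulo $D$ occurs at most $1+\tau\gcd(m,N)/N$ times. Hence
\be
\|\Sigma_I-\Sigma_I^M\|_2^2\lesssim\sum_{m>M}\frac{\tau}{m^2}
\Big(1+\frac{\tau\gcd(m,N)}N\Big).
\ee
Since $\sum_{m:\,d|m}d/m^2\lesssim1/d$, the first bound follows. With $M=1/2$ it gives
$\|\Sigma_I\|_2\lesssim\sqrt\tau$.

Split $I$ into halves $I'$ and $I''$, and take $M=(N/\tau)^{2/5}$. By the Cauchy--Schwarz
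inequality, replacing $\Sigma_{I'},\Sigma_{I''}$ by $A=\Sigma^M_{I'}$, $B=\Sigma^M_{I''}$
changes their commutator by $O(\tau M^{-1/2})$ in $\|\cdot\|_1$. Expand $A$ and $B$ in the
$X^mZ^l$. Only indices $|m|\le M$, $|l|<M\tau\le D/2$ occur, and
\be
[A,B]=\sum A_{ml}B_{m'l'}\left[1-e\!\left(\frac{l'm-lm'}{D}\right)\right]X^mZ^lX^{m'}Z^{l'} .
\ee
Expand the exponential in a power series, and each power of $l'm-lm'$ by the binomial theorem.
Every term is then a product of two operators, obtained from $A$ and $B$ by multiplying their
coefficients by monomials. The Cauchy--Schwarz inequality gives
\be
\|[A,B]\|_1\le\big(e^{4\pi M^2\tau/D}-1\big)\|A\|_2\|B\|_2 .
\ee
As $M^2\tau/N=M^{-1/2}=(\tau/N)^{1/5}$, we obtain
$\|[\Sigma_{I'},\Sigma_{I''}]\|_1\lesssim\tau(\tau/N)^{1/5}$.

For Hermitian matrices, Duhamel's formula gives
$\|e^{i(A+B)}-e^{iA}e^{iB}\|_1\le\frac12\|[A,B]\|_1$. Since $\varepsilon^2\lesssim1/N$, the
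error $\|\mathcal E_I-e(\varepsilon\Sigma_I)\|_1$ is at most the sum of the errors for $I'$ and
$I''$, plus $O((\tau/N)^{6/5})$. It vanishes for $\tau=1$. Summing over dyadic scales proves
the second bound.
\end{proof}

Let $t/N\to T>0$, and cut $[0,t)$ into $n_0>T$ nearly equal intervals $I_i$.
Lemma~\ref{lem:sew} implies
\be\label{eq:blocks}
\Big\|U^t-U_0^t\prod_ie(\varepsilon\Sigma^M_{I_i})\Big\|_1
\lesssim n_0^{-1/5}+n_0\big(M^{-1}+\Delta_N\big)^{1/2},
\ee
with the product ordered in time. The right side vanishes if we let $N\to\infty$, then
$M\to\infty$, and then $n_0\to\infty$.

\subsection{Limiting dynamics}

By Eq.~\eqref{eq:U0n}, after multiplying $U_0$ and $U$ by a common phase, we have
$U_0^N|r\rangle=e(-r^2/2q)|r\rangle$ for all $r\in\Z$. For $N\theta\in\Z-r^2/2q$, put
\be
\psi_r(\theta)=N^{-1/2}\sum_{n=0}^{N-1}e(-n\theta)\,U_0^n|r\rangle .
\ee
This is an eigenvector of $U_0$ with eigenvalue $e(\theta)$. Since $\gcd(a,D)=q$, the vectors
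with $0\le r<q$ and $\theta$ modulo one form an orthonormal basis.

We need two identities. First, $X^m$ maps $\psi_r(\theta)$ into the span of the
$\psi_{r+m}(\theta')$. For $m\mid w$, Eq.~\eqref{eq:Xn} and the evaluation of quadratic Gauss
sums give
\be\label{eq:gauss}
\langle\psi_{r+m}(\theta')|X^m|\psi_r(\theta)\rangle
=\frac1N\sum_{n\bmod N}e\!\left(\frac{mPn^2+hn}{N}\right)
=\frac1{\sqrt N}\left(\frac{mP}{N}\right)e\!\left(-\frac{w}{m}\frac{h^2}{N}\right).
\ee
Here $h=N(\theta'-\theta)+m(2r+m)/2q$ is an integer. We used $N\equiv1\pmod4$, and the fact
that $w/m$ is the inverse of $4mP$ modulo $N$. For fixed $m$ and bounded $h$, the last
exponential tends to one.

Second, $2wa\equiv q\pmod D$. Equation~\eqref{eq:U0n} with $n=2w$ therefore gives
\be\label{eq:bloch}
\psi_{r+q}(\theta)=e\!\left(2w\theta+c_N+\frac{wr^2}{D}+\frac{wr}{N}\right)\psi_r(\theta),
\ee
with $c_N$ independent of $r$ and $\theta$. Let $u$ be an integer and $\theta=(u+E)/N$. For
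bounded $r$ and $E$, the phase in Eq.~\eqref{eq:bloch} is $e(\eta_u+o(1))$, where
\be
\eta_u=2wu/N+c_N\pmod 1 .
\ee
If $u$ is uniform modulo $N$, then $\eta_u$ is uniform on a translate of $N^{-1}\Z/\Z$.

We now describe the limit. On $\mathbb C^q$, with basis $|0\rangle,\dots,|q-1\rangle$, let
$X_\eta|r\rangle=|r+1\rangle$ with the convention $|q\rangle=e(\eta)|0\rangle$. Put
\be
K_0=\lambda\sum_{m\neq0}\chi(m)s_mX_\eta^m,\qquad K_n=F_q^{-n}K_0F_q^n .
\ee
A diagonal change of basis, which commutes with $F_q$, turns $X_\eta$ into $e(\eta/q)X$ and
$K_0$ into $\lambda s_\chi(\eta/q+y)$.

Let $\mathcal H$ be the space of functions $f:\mathbb R\to\mathbb C^q$ with
$f(\tau+1)=F_q^{-1}f(\tau)$, normed in $L^2(0,1)$. It has the orthonormal basis
\be
f_{r,E}(\tau)=e(-E\tau)|r\rangle,\qquad 0\le r<q,\quad E\in\Z-r^2/2q .
\ee
Define a unitary group $e(TH_\eta)$ on $\mathcal H$ by
\be\label{eq:group}
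\big(e(TH_\eta)f\big)(\tau)=\Big[\prod_{n\in[\tau-T,\tau)}e(K_n)\Big]f(\tau-T),\qquad T\ge0,
\ee
with larger $n$ on the left. The function equal to $e(-E\tau)v$ on $(0,1)$ is an eigenfunction
of $H_\eta$, with eigenvalue $E$, whenever $e(K_0)F_qv=e(E)v$. These functions are complete.
Thus, with multiplicities,
\be\label{eq:spec}
\operatorname{spec}H_\eta=\big\{E:\ e(E)\in\operatorname{spec}F_q\,e(\lambda s_\chi(\eta/q+y))\big\}.
\ee

\begin{lemma}\label{lem:limit}
Fix $r$ and $E$ as above, let $t/N\to T\ne0$, and write $\psi=\psi_r((u+E)/N)$. Then
\be
\frac1N\sum_{u\bmod N}\Big|e(-tu/N)\langle\psi|U^t|\psi\rangle
-\langle f_{r,E}|e(TH_{\eta_u})|f_{r,E}\rangle\Big|\to0 .
\ee
\end{lemma}

\begin{proof}
By taking adjoints we may assume $T>0$. Fix $n_0$ and $M$, and consider a sequence $u=u_N$
with $\eta_u\to\eta$. Identify $\psi_r((u+E)/N)$ with $f_{r,E}$ for $-N/2\le E<N/2$, and
extend operators by zero to the rest of $\mathcal H$. A superscript $M$ denotes restriction to
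the modes $|m|\le M$.

Let $I$ be one of the intervals $I_i$, and let $J$ be the limit of $I/N$. By
Eqs.~\eqref{eq:gauss} and \eqref{eq:bloch} and Lemma~\ref{lem:arith},
\be\label{eq:entries}
\langle f_{r',E'}|\varepsilon\Sigma_I^M|f_{r,E}\rangle\to
\langle r'|K_0^M|r\rangle\int_Je\big((E-E')\tau\big)\,d\tau .
\ee
For fixed $M$ and $E$, the left side is $O(1/(1+|E'|))$ uniformly in $N$, by summing the
geometric series over $I$. So each column converges in $\mathcal H$.

The right side of Eq.~\eqref{eq:entries} is the matrix of multiplication by
$\sum_{n\in\tau+J}K_n^M$. This is a bounded self-adjoint operator, and the sum has at most one
term because $|J|<1$. Convergence of self-adjoint operators on a core of the limit implies
strong convergence of their exponentials (Ref.~\cite{RS}, Theorems VIII.21 and VIII.25).
Moreover, $e(-tu/N)U_0^t$ converges strongly to $f(\tau)\mapsto f(\tau-T)$. Hence
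\be
e(-tu/N)\,U_0^t\prod_ie(\varepsilon\Sigma^M_{I_i})\to e(TH^M_\eta)\quad\text{strongly}.
\ee
The limit is continuous in $\eta$, so each diagonal entry converges uniformly in $u$.

It remains to remove the two approximations. For any operator $A$, the average of
$|\langle\psi|A|\psi\rangle|$ over $u$ is at most $q\|A\|_1$, so Eq.~\eqref{eq:blocks} controls
the error in $U^t$. Also $\|e(TH_\eta)-e(TH_\eta^M)\|\lesssim\|K_0-K_0^M\|$. By Riemann
integrability, the upper limit of the average of this quantity over $\eta_u$ is
$O(\int_0^1|s_\chi-s_\chi^M|)$. Let $M\to\infty$ and then $n_0\to\infty$.
\end{proof}

\subsection{From the dynamics to the spectrum}

Write $\theta_0=(u+\omega)/N$, with $u$ uniform in $\{0,\dots,N-1\}$ and $\omega$ uniform in
$[0,1)$. Let $\phi=|\phi_0|^2$, where $\phi_0$ has a smooth, compactly supported Fourier
transform. Writing $U=e(\hat\theta)$, Poisson summation gives
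\be
\Phi:=\sum_{n\in\Z}\phi\big(N(\hat\theta+n-\theta_0)\big)
=\frac1N\sum_{t\in\Z}\hat\phi(t/N)\,e(-t\theta_0)\,U^t .
\ee
By Lemma~\ref{lem:limit} and dominated convergence, each diagonal entry of $\Phi$ with fixed
$(r,E)$ differs from that of $\Phi'=\phi(H_{\eta_u}-\omega)$ by $o(1)$ in mean.

Both operators are nonnegative. Keeping finitely many diagonal entries, and then letting their
number grow, we get $\E(\Tr\Phi'-\Tr\Phi)_+\to0$. Here we used that $\eta_u$ becomes uniform
and that the entries of $\Phi'$ are almost everywhere continuous in $\eta$. Both traces have
mean exactly $q\int\phi$, so
\be
\E\,|\Tr\Phi-\Tr\Phi'|\to0 .
\ee
Such $\phi$ are dense among the nonnegative integrable functions, and both spectra have
intensity $q$. The conclusion therefore extends to all continuous $\phi$ of compact support.

After a dilation by $q$, Eq.~\eqref{eq:spec} identifies the limit of $\Xi(U)$ as
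$\Xi(\mathcal M)$ with $x_0=\eta/q$ and $\eta$ uniform in $[0,1)$. Translation of $y$ by $1/q$
commutes with $F_q$, so we may equally take $x_0$ uniform in $[0,1)$. This proves
Proposition~\ref{prop:red}.

\section{Comparison with random matrices}\label{sec:rmt}

We now prove Proposition~\ref{prop:goe}. Here $q=2R\to\infty$ and $g=q^\delta$. Constants do not
depend on $q$ or $\delta$. The matrix $F_qX^2e(W)$ is conjugate to $U_1e(W)$, with $U_1=XF_qX$.
By Eq.~\eqref{eq:var}, the two modes with $R\mid k$ have norm $o(1/q)$ in probability. They move
the rescaled eigenphases by $o(1)$, and we discard them. With probability tending to one,
$\|W\|\le\sqrt{g/q}\,\ln q$.

\subsection{Eigenfunctions of the unperturbed operator}

Write $k=Rr+2j$ with $r\in\Z/2\Z$ and $j\in\Z/R\Z$. Let $e_R(x)=e(x/R)$, where fractions in $x$
are understood modulo $R$. If $\mathsf T$ is the shift of $j$, then
$X=\sigma_x\otimes\mathsf T^{(R+1)/2}$ and
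\be
U_1|r,j\rangle=e\big(-(1-r)/4\big)\,e_R\big(-(j+\tfrac12)^2\big)|r,j+1\rangle,\qquad r=0,1 .
\ee
The eigenvectors of $U_1$, labelled by $\mu=(r,u)$, are $|r\rangle\otimes\varphi_u$ with
$\varphi_u(j)=R^{-1/2}e_R(-j^3/3-uj)$. The eigenvalues are
$e(\theta_\mu)=e(-(1-r)/4)\,e_R(u+\frac1{12})$. They form two lattices of spacing $1/R$. The
states $\mu$ and $\tilde\mu=(1-r,u)$ have eigenphases that differ by $1/4$.

We use Weil's bounds~\cite{IK}: a complete cubic sum modulo $R$ has modulus at most $2\sqrt R$,
and so does a Kloosterman sum $\sum_{m\ne0}e_R(Am+B/m)$ unless $A\equiv B\equiv0$. The first
bound shows that all eigenvectors have intensity at most $4/q$ at each position.

For $m\not\equiv0$, a Gauss sum gives
\be
\langle\varphi_u|\mathsf T^m|\varphi_{u'}\rangle
=\frac1{\sqrt R}\left(\frac mR\right)
e_R\!\left(\frac{m^3}{12}+\frac{m(u+u')}2-\frac{(u-u')^2}{4m}\right).
\ee
Put $Y=qW=1\otimes Y^{\rm e}+\sigma_x\otimes Y^{\rm o}$. The two parts are independent and have
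the form $\sum_{m\ne0}\gamma_m\mathsf T^m$, with $\E|\gamma_m|^2$ equal to $g$ and $3g$
respectively. They are real symmetric in the basis $\varphi_u$. Their covariances are Kloosterman
sums:
\be\label{eq:kloost}
\E\,Y^{\rm e}_{uu'}Y^{\rm e}_{vv'}
=\frac gR\sum_{m\ne0}e_R\!\left(\frac{m(u+u'-v-v')}2-\frac{(u-u')^2-(v-v')^2}{4m}\right)
=g\,\mathbf 1_{\{u,u'\}=\{v,v'\}}+O(gq^{-1/2}),
\ee
and likewise for $Y^{\rm o}$ with $3g$.

Let $Y^*$ be a centred real symmetric Gaussian matrix with independent entries, of variance $g$
if the two states have the same $r$ and $3g$ otherwise. By Eq.~\eqref{eq:kloost},
\be\label{eq:cov}
\big|\E\,Y_{\mu\nu}Y_{\mu'\nu'}-\E\,Y^*_{\mu\nu}Y^*_{\mu'\nu'}\big|
\lesssim g\big(q^{-1/2}+\mathbf 1_{\{\mu',\nu'\}=\{\tilde\mu,\tilde\nu\}}\big).
\ee

\subsection{Passage to a Hermitian problem}

We use a Cayley transform, as in the mapping of kicked rotors to tight-binding
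models~\cite{FGP82}. Condition on $\theta_0$, and define
\be
B_\mu=\frac q\pi\tan\pi(\theta_\mu-\theta_0),\qquad H=B+Y,
\ee
with $B$ diagonal. Excluding a set of $\theta_0$ of measure $O(1/q)$, we have $\|B\|\le q^3$. All
estimates below are uniform in the remaining $\theta_0$. Each unit interval contains $O(1)$ of the
$B_\mu$.

We claim that it is enough to prove that the eigenvalue process of $H$ tends to $\Sine$. Put
$\mathsf a=\pi W$, $\mathsf b=\pi B/q$ and $\mathsf h=\mathsf a+\mathsf b=\pi H/q$. Then
$\tilde U=e(-\theta_0)U_1=(1+i\mathsf b)(1-i\mathsf b)^{-1}$. The unitary
$\tilde{\mathcal M}=\tilde U(1+i\mathsf a)(1-i\mathsf a)^{-1}$ differs from $\tilde Ue(W)$ by
$O(\|W\|^3)=o(1/q)$. For $\psi=(1-i\mathsf a)c$ we have the identity
\be
\tilde{\mathcal M}\psi=\psi+i(1+\tilde U)\,\mathsf hc .
\ee
Let $c$ belong to the spectral subspace of $H$ for a fixed interval $[E-l,E+l]$. The vector
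$c'=\mathsf hc$ lies in the same subspace and has norm $O(\|c\|/q)$. Also
$\|(\tilde U-1)c'\|\le2\|(\mathsf h-\mathsf a)c'\|=o(\|c'\|)$. It follows that
\be
\big\|\big(\tilde{\mathcal M}-e(E/q)\big)\psi\big\|\le\frac{2\pi}q\big(l+o(1)\big)\|\psi\| .
\ee
By the min--max principle, $\Xi(U_1e(W))$ has at least as many points in an $o(1)$ neighbourhood
of the interval as $H$ has eigenvalues in the interval. In any joint limit, the first process
therefore dominates the second. Its intensity is at most one. If the second is $\Sine$, the two
must coincide, which proves the claim.

\subsection{Gaussian interpolation}

We next replace $Y$ by $Y^*$, by a Green function comparison~\cite{EY17}. Let
$Y_s=\sqrt s\,Y+\sqrt{1-s}\,Y^*$, with $Y$ and $Y^*$ independent, and
$G(z)=(B+Y_s-z)^{-1}$. Introduce
\be
\Lambda=g\ln^5q,\qquad S_\mu=\Lambda+|B_\mu|,\qquad
\Gamma_{\mu\nu}=\frac{\delta_{\mu\nu}}{S_\mu}+\frac1{S_\mu S_\nu}.
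\ee
Note that $\sum_\mu S_\mu^{-1}\lesssim\ln q$.

\begin{lemma}\label{lem:G}
For each $s\in[0,1]$, outside an event of probability smaller than every power of $1/q$,
\be
|G_{\mu\nu}|+|(G^2)_{\mu\nu}|\lesssim(\Lambda/v)^{C}\,\Gamma_{\mu\nu}
\ee
for all $z$ in a fixed bounded set with $v=|\im z|\in(0,1]$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\Pi$ be a spectral projection of $B$. The covariance matrix of the site values of $Y$ is at
most $3gq$ times the identity. Summing over positions $x$, and using the bound on intensities,
\be
\E(\Pi Y\Pi)^2\le3gq\sum_x\langle x|\Pi|x\rangle\,\Pi|x\rangle\langle x|\Pi
\le12g\operatorname{rank}\Pi .
\ee
The same bound holds for $Y^*$, and hence for $Y_s$. A centred Hermitian Gaussian $q\times q$
matrix $A$ satisfies $\mathbb P(\|A\|\ge t)\le2q\exp(-t^2/2\|\E A^2\|)$~\cite{Tropp12}. Outside an
event of the stated probability, we thus have $|(Y_s)_{\mu\nu}|\le\sqrt g\ln q$ for all $\mu,\nu$,
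and
\be
\|\Pi_jY_s\Pi_j\|\lesssim\sqrt{g\,2^j\Lambda}\,\ln q,\qquad\Pi_j=\mathbf 1_{S\le2^j\Lambda},
\ee
for all the $O(\ln q)$ relevant values of $j$. Decompose $S^{-1/2}Y_sS^{-1/2}$ into dyadic blocks.
The block $(j,j')$ has norm $\lesssim\sqrt{g/\Lambda}\,2^{-\min(j,j')/2}\ln q$. Therefore
$\|S^{-1/2}Y_sS^{-1/2}\|\lesssim(\ln q)^{-1/2}$.

We may assume $\im z>0$. Put $G'=G(z+i\Lambda)$. Since $|B_\mu-z-i\Lambda|\ge S_\mu/2$, a Neumann
series gives $\|S^{1/2}G'S^{1/2}\|\le4$, and so $\|S^{1/2}G'\|\le4\Lambda^{-1/2}$. The resolvent
identity $G=G'-i\Lambda G'^2-\Lambda^2G'GG'$ then gives $\|S^{1/2}GS^{1/2}\|\lesssim\Lambda/v$.

Every column of $S^{-1/2}Y_s$ has squared norm $\lesssim g\ln^3q\le\Lambda$. Hence
$|(Y_sGY_s)_{\mu\nu}|\lesssim\Lambda^2/v$. With $G_0=(B-z)^{-1}$ we have
$|(G_0)_{\mu\mu}|\lesssim\Lambda/(vS_\mu)$ and
\be
G=G_0-G_0Y_sG_0+G_0Y_sGY_sG_0 .
\ee
This proves the bound on $G$. Cauchy's estimate gives the bound on $G^2=\partial_zG$.
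\end{proof}

Let $\Psi=\exp[-\Tr\phi(B+Y_s)]$, with $\phi\ge0$ smooth and compactly supported. The
Helffer--Sj\"ostrand formula~\cite{EY17} expresses $\Tr\phi$ as an integral of $\Tr G(z)$ against a
compactly supported function that vanishes to any prescribed order on the real axis.
Differentiating twice and using Lemma~\ref{lem:G}, we find, for an absolute constant $C'$,
\be
|\partial_{\mu\nu}\partial_{\mu'\nu'}\Psi|\lesssim\Lambda^{C'}
\big(\Gamma_{\mu\nu}\Gamma_{\mu'\nu'}+\Gamma_{\mu\mu'}\Gamma_{\nu\nu'}
+\Gamma_{\mu\nu'}\Gamma_{\nu\mu'}\big).
\ee
On the exceptional event these derivatives are bounded by a constant, so that event is negligible.

By Gaussian integration by parts, $d\,\E\Psi/ds$ is half the contraction of the expected second
derivatives with the difference of covariances in Eq.~\eqref{eq:cov}. Since
$\sum_{\mu\nu}\Gamma_{\mu\nu}\lesssim\ln^2q$, the first term in Eq.~\eqref{eq:cov} contributes
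$O(g\Lambda^{C'}q^{-1/2}\ln^4q)$. For the second term, note that $S_\mu+S_{\tilde\mu}\ge q/8$, so
$\sum_\mu(S_\mu S_{\tilde\mu})^{-1}\lesssim q^{-1}\ln q$. This gives
\be
\sum_{\mu\nu}\big(\Gamma_{\mu\nu}\Gamma_{\tilde\mu\tilde\nu}
+\Gamma_{\mu\tilde\mu}\Gamma_{\nu\tilde\nu}+\Gamma_{\mu\tilde\nu}\Gamma_{\nu\tilde\mu}\big)
\lesssim q^{-1}\ln q .
\ee
Both contributions tend to zero if $\delta$ is a small enough absolute constant. The Laplace
functionals of the spectra of $B+Y$ and $B+Y^*$ thus differ by $o(1)$.

\subsection{Convergence to the Gaussian orthogonal ensemble}

We use the following theorem of Landon, Sosoe and Yau (Ref.~\cite{LSY19}, Theorem 2.2, at energy
zero). Let $A$ be a deterministic real symmetric $q\times q$ matrix whose norm is bounded by a
power of $q$. Suppose that $\im q^{-1}\Tr(A-z)^{-1}$ lies between two positive constants for
$|\operatorname{Re}z|\le E_*$ and $v_*\le\im z\le10$. Suppose also that, for a fixed $c>0$,
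\be
q^{c-1}\le v_*\le q^{-c},\qquad E_*\le q^{-c},\qquad q^cv_*\le\tau\le q^{-c}E_*^2 .
\ee
Let $O$ be a GOE matrix with off-diagonal variance $1/q$. Let $\rho$ be the density at zero of the
free convolution of the spectral measure of $A$ with the semicircle law of variance $\tau$. Then
the correlation functions of the spectrum of $q\rho\,(A+\sqrt\tau\,O)$ converge vaguely to those of
$\Sine$. These functions determine $\Sine$, so the process converges in law.

We can write $Y^*=Y'+\sqrt{gq/2}\,O$, with $Y'$ independent of $O$. The matrix $Y'$ has zero
diagonal and independent Gaussian entries, of variance $g/2$ for equal $r$ and $5g/2$ otherwise.
We shall apply the theorem to $A=(B+Y')/q$ with $\tau=g/(2q)$. From now on
$G=(B+Y'-z)^{-1}$ and $m(z)=\Tr G$.

\begin{lemma}\label{lem:local}
Let $m_*(z)=-q/(z+iq/\pi)$. With probability tending to one, $\im m(z)=\im m_*(z)+o(1)$ uniformly
for $|z|\le20q$ and $v=\im z\ge g^{0.9}$.
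\end{lemma}

\begin{proof}
Let $m_r$ be the part of the trace coming from the states with given $r$. Put
$\varsigma_r=\frac g2m_r+\frac{5g}2m_{1-r}$ and $\bar m=\E\im m$. Gaussian integration by parts in
$(B_\mu-z)G_{\mu\mu}+(Y'G)_{\mu\mu}=1$ gives, for $\mu=(r,u)$,
\be
\E\big[(B_\mu-z-\varsigma_r)G_{\mu\mu}\big]=1+O(g/v^2).
\ee
With respect to standard Gaussian coordinates,
\be\label{eq:grad}
|\nabla m_r|^2\lesssim g\Tr|G|^4\le g\,v^{-3}\im m .
\ee
The Poincar\'e inequality thus gives $\operatorname{Var}\varsigma_r\lesssim g^3v^{-3}\bar m$. As
$|G_{\mu\mu}|\le1/v$ and $v\ge g^{0.9}$, we get
\be
(B_\mu-z-\E\varsigma_r)\,\E G_{\mu\mu}=1+O\big(g^{-3/4}(1+\bar m^{1/2})\big).
\ee

For each $r$, the $B_\mu$ are equally spaced quantiles of the Cauchy law of width $q/\pi$. Hence,
for $\im\zeta\ge1$, the sum of $(B_\mu-\zeta)^{-1}$ over these states is
$\frac12m_*(\zeta)+O(1/\im\zeta)$, and the sum of the absolute values is $O(\ln q)$. Taking
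$\zeta=z+\E\varsigma_r$, whose imaginary part is at least $v$, we obtain
\be
\E m_r=\tfrac12m_*(z+\E\varsigma_r)+o(1)\,(1+\bar m^{1/2}).
\ee
In the upper half-plane $|m_*|\le\pi$ and $|m_*'|\le\pi^2/q$. It follows in turn that
$\bar m=O(1)$, that $\E\varsigma_r=O(g)$, and that $\E m=m_*(z)+o(1)$.

By Eq.~\eqref{eq:grad}, $\sqrt{\im m}$ is a Lipschitz function of the Gaussian coordinates, with
constant $O(g^{-0.85})$. Gaussian concentration and a union bound over a net of polynomial size in
$z$ complete the proof.
\end{proof}

The hypotheses of the theorem therefore hold with probability tending to one, with
$v_*=g^{0.9}/q$ and $E_*=q^{-0.1}$. It remains to check that $\rho\to1$. The equation defining the
free convolution says that $\pi\rho=\im m(\omega)$, where
\be
\omega=\frac g2\,m(\omega),\qquad\frac g2\sum_j|\lambda_j-\omega|^{-2}\le1,
\ee
and $\lambda_j$ are the eigenvalues of $B+Y'$. The Cauchy--Schwarz inequality gives
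$|\omega|\le\sqrt{gq/2}=o(q)$. The sum in the second relation equals $\im m(\omega)/\im\omega$ and
decreases with $\im\omega$. At height $g^{0.9}$ it is $(\pi+o(1))g^{-0.9}$, which exceeds $2/g$. So
$\im\omega>g^{0.9}$, and Lemma~\ref{lem:local} gives $\pi\rho=\im m_*(\omega)+o(1)=\pi+o(1)$.

Conditioning on $Y'$, we conclude that the spectrum of $B+Y^*$ converges in law to $\Sine$. This
proves Proposition~\ref{prop:goe}, and with it Theorem~\ref{thm}.

\section{Conclusions and Discussions}\label{sec:concl}

We have shown that the ergodic, non-mixing quantum triangle map has GOE local statistics along a
sequence of Planck constants, for every irrational parameter. The random matrix behavior seen
numerically in Refs.~\cite{GMO04,WBCW} is thus a true limit law of the deterministic operator, even
though the classical map has zero entropy. It is not the only limit law. With the classical map held
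fixed, $\langle r\rangle$ can be made to converge to any value in $[1/3,1]$. The classical dynamics
alone therefore does not determine the spectral statistics.

The dimensions used in the proof have $\beta D/2$ close to an integer and form a set of density
zero. Those giving the GOE come from a diagonal argument, which yields no rate of convergence. Our
results do not conflict with the numerical data of Ref.~\cite{WBCW}, and it is natural to expect GOE
statistics along a set of dimensions of density one. That statement remains open. We have also not
treated the statistics of eigenfunctions, nor the mixing case $\alpha\neq0$, for which we know of no
solvable operator that could play the role of $U_0$.

\begin{thebibliography}{99}

\bibitem{CGV80}
G. Casati, F. Valz-Gris, and I. Guarneri, Lett. Nuovo Cimento \textbf{28}, 279 (1980).

\bibitem{BGS84}
O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).

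\bibitem{WBCW}
J. Wang, G. Benenti, G. Casati, and W.-g. Wang, J. Phys. A \textbf{55}, 234002 (2022);
arXiv:2201.05921.

\bibitem{CP00}
G. Casati and T. Prosen, Phys. Rev. Lett. \textbf{85}, 4261 (2000).

\bibitem{LCP22}
\v{C}. Lozej, G. Casati, and T. Prosen, Phys. Rev. Research \textbf{4}, 013138 (2022).

\bibitem{MR00}
J. Marklof and Z. Rudnick, Geom. Funct. Anal. \textbf{10}, 1554 (2000).

\bibitem{BH99}
A. B\"acker and G. Haag, J. Phys. A \textbf{32}, L393 (1999).

\bibitem{GMO04}
O. Giraud, J. Marklof, and S. O'Keefe, J. Phys. A \textbf{37}, L303 (2004).

\bibitem{BS04}
E. Bogomolny and C. Schmit, Phys. Rev. Lett. \textbf{93}, 254102 (2004);
E. Bogomolny, R. Dubertrand, and C. Schmit, Nonlinearity \textbf{22}, 2101 (2009).

\bibitem{VV14}
B. Valk\'o and B. Vir\'ag, Trans. Amer. Math. Soc. \textbf{366}, 3709 (2014);
C. Sadel and B. Vir\'ag, Commun. Math. Phys. \textbf{343}, 881 (2016).

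\bibitem{Anderson26}
\textit{Delocalization and bulk universality for finite-volume Anderson models at weak disorder},
preprint arXiv:2612.36895.

\bibitem{Moy26}
J. Moy, preprint arXiv:2610.09869.

\bibitem{HB80}
J. H. Hannay and M. V. Berry, Physica D \textbf{1}, 267 (1980).

\bibitem{RSZ01}
Z. Rudnick, P. Sarnak, and A. Zaharescu, Invent. Math. \textbf{145}, 37 (2001).

\bibitem{Furst61}
H. Furstenberg, Am. J. Math. \textbf{83}, 573 (1961).

\bibitem{FdP06}
D. Feyel and A. de La Pradelle, Electron. J. Probab. \textbf{11}, 860 (2006).

\bibitem{RS}
M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics I: Functional Analysis}
(Academic Press, 1980).

\bibitem{IK}
H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}
(American Mathematical Society, 2004), Chap.~11.

\bibitem{FGP82}
S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. \textbf{49}, 509 (1982).

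\bibitem{EY17}
L. Erd\H{o}s and H.-T. Yau, \textit{A Dynamical Approach to Random Matrix Theory}
(American Mathematical Society, 2017).

\bibitem{Tropp12}
J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).

\bibitem{LSY19}
B. Landon, P. Sosoe, and H.-T. Yau, Adv. Math. \textbf{346}, 1137 (2019); arXiv:1609.09011.

\end{thebibliography}
\end{document}
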